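\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fraisse}{Fra\"{\i}ss\'{e}}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\!\restriction\!}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}

\begin{document}

\title[From indivisibility to exact big Ramsey degrees]{\Fraisse\ structures with higher amalgamation: from indivisibility to exact big Ramsey degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
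Coulson, Dobrinen and Patel proved that \Fraisse\ structures with SDAP$^+$ are indivisible, whatever the arities of their relations. We show that this is the case $n=1$ of a theorem about substructures with $n$ vertices: if such a structure also has disjoint $k$-amalgamation for $4\le k\le n+2$, then all its substructures with at most $n$ vertices have finite big Ramsey degrees. For classes with disjoint $k$-amalgamation for all $k\le n+2$, possibly over finitely many linear orders, we determine these degrees exactly, as numbers of finite objects called diaries. We assume neither free amalgamation nor that there are finitely many constraints. The threshold $n+2$ is sharp for every $n$. In particular, SDAP$^+$ alone does not give finite big Ramsey degrees for pairs, even in a ternary language.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ramsey theory of infinite structures asks how much of the following theorem survives when the underlying set carries relations.

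\begin{thm}[Ramsey, \cite{Ramsey}]
Every finite coloring of the $n$-element subsets of $\om$ is constant on the $n$-element subsets of some infinite set.
\end{thm}

If the infinite set is required to be a copy of a given structure $\bK$, then one color is usually too much to ask. The \emph{big Ramsey degree} $T(\bA,\bK)$ of a finite substructure $\bA$ is the least $T$ such that every finite coloring of the copies of $\bA$ in $\bK$ takes at most $T$ values on some subcopy of $\bK$. It is infinite if there is no such $T$. The structure $\bK$ is \emph{indivisible} if $T(\bA,\bK)=1$ whenever $\bA$ has one vertex.

Coulson, Dobrinen and Patel introduced a strengthening of disjoint amalgamation, called SDAP$^+$, and proved the following.

\begin{thm}[{\cite[Theorem 1.2]{CDPI}}]\label{thm.CDP}
A \Fraisse\ structure in a finite relational language which satisfies SDAP$^+$ is indivisible.
\end{thm}

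In \cite{CDPII} they treat all finite substructures, but only for relations of arity at most two. This leaves colorings of two or more vertices in higher arities. We show that SDAP$^+$ is the first of a sequence of conditions, each of which allows one more vertex to be colored. Say that a class has \emph{$k$-DAP} if, for distinct points $x_1,\dots,x_k$ of a finite set $U$, any members of the class on the sets $U\setminus\{x_i\}$ which agree on their overlaps extend to a member on $U$. SDAP is a weak form of $3$-DAP.

\begin{thm}\label{thm.finite}
Let $n\ge1$, and let $\bK$ be a \Fraisse\ structure in a finite relational language, with relation symbols of any arity. Suppose that $\bK$ satisfies SDAP$^+$ and that its age has $k$-DAP for $4\le k\le n+2$. Then every substructure of $\bK$ with at most $n$ vertices has finite big Ramsey degree, and singletons have degree one.
\end{thm}

For $n=1$ the extra hypothesis is empty and the statement is Theorem \ref{thm.CDP}, which we quote. For $n\ge2$ we deduce it from the next theorem, which gives exact values. There, amalgamation may be taken \emph{over} finitely many linear orders, meaning that the orders on $U$ are supplied in advance. A finite structure is \emph{flexible} if its type over some parameter set is not determined by the types of its proper subsets (Definition \ref{defn.flexible}). Diaries are described in Section \ref{sec.diaries}.

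\begin{thm}\label{thm.exact}
Let $n\ge1$ and $d\ge 0$. Let $\cK$ be a relational \Fraisse\ class with finitely many isomorphism types of each finite size, which has $k$-DAP over $d$ linear orders for all $k\le n+2$. Let $\bK$ be its limit. If $\bA\in\cK$ has no flexible subset of size $n+1$, and in particular if $\bA$ has at most $n$ vertices, then
\[
T(\bA,\bK)=D(\bA)<\infty,
\]
where $D(\bA)$ is the number of diaries of $\bA$.
\end{thm}

One would like to drop the higher amalgamation from Theorem \ref{thm.finite}. This is impossible, and in fact neither theorem can spare a single level of it.

\begin{thm}\label{thm.sharp}
For each $n\ge1$ there is a free amalgamation class in a language with two $(n+1)$-ary relation symbols which has $k$-DAP for all $k\le n+1$, and in whose limit a substructure with $n$ vertices has infinite big Ramsey degree. For $n\ge2$ this limit satisfies SDAP$^+$.
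\end{thm}

We now describe some consequences of Theorem \ref{thm.exact} and relate them to earlier work. With $n=1$ it reproves indivisibility for the SFAP classes of \cite{CDPI} and their ordered expansions. It also computes the degree of every substructure without a flexible pair. In binary languages this is every substructure, and we recover the characterizations of Devlin \cite{Devlin} for the rationals and of Laflamme, Sauer and Vuksanovic \cite{LSV} for the Rado graph. For general $n$, the theorem applies to any class defined by forbidding a family, possibly infinite, of $(n+2)$-irreducible structures. It also applies to classes without free amalgamation, such as the parity hypergraphs of Example \ref{ex.classes}.

In higher arities, vertex colorings have been studied by Sauer \cite{Sauer20}. He proved in particular that an oligomorphic homogeneous structure is indivisible if all its typesets have the same age. For larger substructures, finiteness was proved for the generic $3$-uniform hypergraph in \cite{BCHKV}, and for unrestricted structures in \cite{BCRHKK}. An upper bound theorem for type-respecting embeddings was announced in \cite{Aranda}. As reported in \cite[Section 1]{Hu}, Hubi\v{c}ka, Kone\v{c}n\'{y} and Zucker have announced a characterization by diaries for the generic $3$-uniform hypergraph, and discuss extensions to finite languages. Hu \cite{Hu} obtained big Ramsey structures, with an implicit formula for the degrees, for the class of all structures with injective relations in a language with finitely many symbols of each arity. That class has $k$-DAP for every $k$. So Theorem \ref{thm.exact} gives the explicit characterization of its degrees asked for in \cite[Problem 6.3.2]{Exact}. The case $n=1$ of Theorem \ref{thm.sharp} is known: such examples are due to Sauer \cite{Sauer03}, and Hu \cite{Hu} has a finitely constrained one in arity three.

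The proof attaches a word to every set of at most $n$ vertices and applies Milliken's theorem. The use of auxiliary trees for tuples comes from \cite{BCHKV,BCRHKK}, and the term \emph{diary} from \cite{Exact}. There are two new points. First, a letter does not name a relation. It selects a solution of an amalgamation problem, and this is what permits arbitrary constraints. Second, we never need a Ramsey theorem for the vertices which cause types to split. Thus the amount of amalgamation needed depends only on the structure being colored.

\section{Amalgamation properties}

\subsection{\Fraisse\ theory}

Throughout, $\cK$ is a relational \Fraisse\ class with finitely many isomorphism types of each finite size. The empty structure counts as a member. The limit $\bK$ has universe $\om$, and all types are quantifier-free. Every countable structure whose finite substructures are in $\cK$ embeds into $\bK$. Under disjoint amalgamation, a type of new vertices over a finite set can be realized outside any given finite set.

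An \emph{enumerated structure} is a structure whose finite substructures are in $\cK$, together with a well-ordering of type at most $\om$. The words \emph{first}, \emph{earlier} and \emph{later} refer to this well-ordering, and isomorphisms of enumerated structures preserve it. Subsets of $\bK$ are enumerated as subsets of $\om$.

\subsection{Higher amalgamation over linear orders}

Suppose that $d\ge0$ of the relations, $\lhd_1,\dots,\lhd_d$, are linear orders in every member of $\cK$.

\begin{defn}
A \emph{$k$-problem} consists of a finite set $U$ with $d$ linear orders, distinct points $x_1,\dots,x_k\in U$, and members of $\cK$ on the sets $U\setminus\{x_i\}$ which carry the given orders and agree on their overlaps. A \emph{solution} is a member of $\cK$ on $U$ which carries the given orders and extends these $k$ structures. The class has \emph{$k$-DAP over the orders} if every $k$-problem has a solution. When $d=0$ we just say \emph{$k$-DAP}.
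\end{defn}

For $d=0$ this is disjoint $k$-amalgamation over finite bases; see \cite{Kruckman}. The case $k=2$ is disjoint amalgamation, and the case $k=3$ is SDAP with $\bA'=\bA$ in \cite[Definition 2.5]{CDPI}. Linear orders fail $3$-DAP. They have $k$-DAP for $k\ge4$, and they have $k$-DAP over the order for all $k$.

\begin{lem}\label{lem.blocks}
If $\cK$ has $k$-DAP over the orders, then solutions still exist when $x_1,\dots,x_k$ are replaced by pairwise disjoint sets $X_1,\dots,X_k$.
\end{lem}

\begin{proof}
If some $X_i$ is empty, there is nothing to prove. Otherwise induct on $\sum_i|X_i|$. If, say, $|X_1|>1$, pick $x\in X_1$. First solve the problem on $U\setminus\{x\}$ with $X_1\setminus\{x\}$ in place of $X_1$. Then solve the resulting problem on $U$ with $\{x\}$ in place of $X_1$.
\end{proof}

\begin{example}\label{ex.classes}
A finite structure is \emph{$m$-irreducible} if every set of at most $m$ of its vertices is contained in a tuple of some relation. A class defined by forbidding $m$-irreducible structures has $k$-DAP for $k\le m$. Indeed, take the union of the given structures. A forbidden substructure would contain all the $x_i$, but no tuple of a relation contains them all.

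The $m$-uniform hypergraphs in which every $m+1$ vertices span an even number of edges also have $k$-DAP for $k\le m$. If $U=\{x_1,\dots,x_k\}$, there is no constraint. Otherwise, fix another point of $U$ and amalgamate its links, which are arbitrary and determine the hypergraphs.

If a class has $k$-DAP, then its free superposition with $d$ linear orders has $k$-DAP over these orders.
\end{example}

\subsection{Cells and their types}

From here through Section \ref{sec.exact}, we fix $n\ge1$ and assume that $\cK$ has $k$-DAP over the orders for $1\le k\le n+2$.

Let $X$ be an enumerated structure. A \emph{set cell} is a nonempty subset of $X$ with at most $n$ vertices. A \emph{position} is a pair $(x,j)$ with $x\in X$ and $1\le j\le d$. Both are called \emph{cells}, and a cell \emph{involves} the vertices appearing in it. The \emph{faces} of a set cell are its nonempty subsets and the positions of its vertices. A position is its own only face. The \emph{shape} of a set cell is its isomorphism type as an enumerated structure, and the shape of $(x,j)$ is $j$. The faces of two cells of the same shape correspond through the enumeration.

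Let $B\in\cK$. A \emph{type over $B$} for a finite set $s\sse X$ is a member of $\cK$ on the disjoint union of $B$ and $s$ which extends both. A type over $B$ for $(x,j)$ is a cut of $(B,\lhd_j)$. We identify types for cells of the same shape through the enumeration.

A \emph{boundary} for a cell $s$ over $B$ is a family of types over $B$, one for each proper face of $s$, which is closed under restriction to faces and in which the cuts increase weakly along each order of $s$. Every type for $s$ has a boundary, formed by its restrictions.

\begin{defn}\label{defn.flexible}
A set $u$ of $n+1$ vertices is \emph{flexible} if there are two distinct types for $u$, over the same $B$, whose restrictions to each proper subset of $u$ agree.
\end{defn}

If all arities are at most $n+1$, then no such set is flexible.

\begin{lem}\label{lem.fill}
Let $s$ be a set cell, let $Q\in\cK$, and let $P,P'\sse Q$. Let $p$ and $p'$ be types for $s$ over $P$ and $P'$ which agree over $P\cap P'$. Let $\beta$ be a boundary for $s$ over $Q$ which extends the boundaries of $p$ and $p'$. Then some type for $s$ over $Q$ has boundary $\beta$ and extends both $p$ and $p'$.
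\end{lem}

\begin{proof}
The cuts in $\beta$, with the orders on $Q$ and on $s$, determine linear orders on $Q\cup s$. Apply Lemma \ref{lem.blocks} on $P\cup P'\cup s$ to the sets $P\setminus P'$, $P'\setminus P$ and $\{x\}$ for $x\in s$. There are at most $n+2$ of them, and the structures on their complements are given by $p'$, $p$ and $\beta$ (or by $Q$, if $|s|=1$). Then apply the lemma on $Q\cup s$ to the sets $Q\setminus(P\cup P')$ and $\{x\}$ for $x\in s$.
\end{proof}

\section{Diaries}\label{sec.diaries}

\subsection{Splitting and coding}

A \emph{congruence} on a face-closed set of cells is an equivalence relation with finitely many classes, such that equivalent cells have the same shape and their corresponding faces are equivalent.

\begin{defn}
A cell $s$ is \emph{active} for a congruence if there are two distinct types for $s$, over the same $B$, which have the same boundary, and this boundary gives equal types to equivalent faces. Such a pair of types is a \emph{witness}.
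\end{defn}

Positions are always active. Activity depends only on the shape of $s$ and the congruence on its proper faces, so it is a property of classes.

\begin{defn}\label{defn.record}
A \emph{record} on an enumerated structure $X$ consists of a congruence $\sim_0$ on all cells and a sequence, of length at most $\om$, of \emph{steps}. Before step $i$, a finite initial segment of $X$ has been \emph{coded}. The cells involving no coded vertex are \emph{live}, and they carry a congruence $\sim_i$. Step $i$ is of one of two kinds.

A \emph{split} is an ordered partition $(C_0,C_1)$ of a class $C$ of active cells into two nonempty parts. The \emph{pattern} of a live cell is the set of its faces which lie in $C_1$, specified by their places in the cell. We put $s\sim_{i+1}t$ if $s\sim_it$ and $s,t$ have the same pattern. We require:
\begin{enumerate}
\item[(S1)] $C$ is the only class of active cells which is divided.
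\item[(S2)] If $C$ consists of positions $(x,j)$, then $C_0$ lies below $C_1$ in $\lhd_j$.
\end{enumerate}

A \emph{coding step} codes the first uncoded vertex $y$, and $\sim_{i+1}$ is the restriction of $\sim_i$ to the cells which remain live. Whenever $s\sim_it$, we require:
\begin{enumerate}
\item[(C1)] If neither cell involves $y$, they have the same type over the vertices up to and including $y$.
\item[(C2)] If they are set cells of size less than $n$ not involving $y$, then $\{y\}\cup s\sim_i\{y\}\cup t$.
\item[(C3)] If $s$ is active and involves $y$, then $t$ involves $y$.
\end{enumerate}
Every vertex must eventually be coded.
\end{defn}

The \emph{restriction} of a record to $Y\sse X$ keeps the coding steps of vertices of $Y$, and those splits for which both parts contain cells of $Y$. The omitted steps separate no cells of $Y$, so the restriction is a record on $Y$. Two records are \emph{isomorphic} if an isomorphism of the enumerated structures carries the initial congruence and the steps of one to those of the other.

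\begin{defn}
In a record, the \emph{name} of a set cell is the isomorphism type of the restriction to that cell, and the name of $(x,j)$ is $j$. A record is a \emph{diary} if two cells are $\sim_0$-equivalent exactly when they have the same name. We write $D(\bA)$ for the number of isomorphism types of diaries on enumerated copies of $\bA$.
\end{defn}

Restrictions of diaries are diaries. Each split separates two cells for good, so $D(\bA)$ is finite and there are finitely many possible names. In a diary, the classes of positions are intervals, by (S2).

\begin{example}
A singleton has one diary. Let $d=0$ and $|\bA|=2$. If the two vertices are isomorphic and active, then (C3) forces a split, in one of two orders, before the first is coded. Hence $D(\bA)=4/|\mathrm{Aut}(\bA)|$. Otherwise no split is possible, and $D(\bA)=2/|\mathrm{Aut}(\bA)|$.

For the Rado graph, with $n=1$, diaries are the diagonal trees of \cite{LSV,CDPI}. For the rationals only positions are active, and diaries are Devlin's types. In the class of all structures with injective relations, a set cell is active exactly when some arity exceeds its size.

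Finally, take the disjoint union of $m$ \Fraisse\ structures with $k$-DAP for $k\le3$, with the parts named by unary predicates. A set with one vertex in each part has no flexible pair, and its diaries have no splits. So its degree is $m!$, which gives a product form of indivisibility.
\end{example}

\subsection{A diary on $\bK$}

\begin{prop}\label{prop.Delta}
There is a diary $\Delta$ on $\bK$.
\end{prop}

\begin{proof}
We construct it in stages $k=0,\dots,n$. At stage $k$, only the positions and the set cells of size at most $k$ are present. By the \emph{$y$-type} of a cell we mean its type over the vertices up to and including $y$, where equality with $y$ is allowed.

At stage $0$, start with one class of positions for each order. For each $y$ in turn, split classes into intervals, lower part first, until the $y$-type is constant on classes. Then code $y$.

Let $k\ge1$. A set cell of size $k$ contains no other cell of that size, so its name is already determined by stage $k-1$. Use these names to define $\sim_0$ on cells of size $k$. Their activity at each moment is also determined by stage $k-1$. Insert finitely many splits before each step of stage $k-1$, as follows.
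\begin{itemize}
\item Before a split, divide each active class of size $k$ cells according to the patterns for that split.
\item Before the coding of $y$, divide each active class of size $k$ cells according to $y$-types.
\end{itemize}
Here every new split has parts which are unions of the prescribed pieces. The new splits divide no other class. So (S1), (S2) and (C3) hold, and (C1) holds for active cells. Let $s\sim t$ be inactive cells as in (C1). By induction, their $y$-types have the same boundary, and it gives equal types to equivalent faces. So the $y$-types are equal.

It remains to check (C2) for set cells $s\sim t$ of size $k-1\ge 1$, at the moment when $y$ is coded. Put $s'=\{y\}\cup s$ and $t'=\{y\}\cup t$. By (C1) they have the same shape and the same $y$-type. By induction, their corresponding proper faces are equivalent at this moment, hence at all earlier ones. So the restrictions to $s'$ and $t'$ agree up to this moment, as do the restrictions to $s$ and $t$. Since $s$ and $t$ have the same name, the restrictions also agree afterwards. Thus $s'$ and $t'$ have the same name. No step so far has separated them, since they have always had the same patterns at the splits of stage $k-1$, and they have the same $z$-type for every $z\le y$.
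\end{proof}

We fix such a $\Delta$ from now on.

\section{Coding trees of $n$-types}

\subsection{The coding forest}

Let $\bJ$ be a subcopy of $\bK$. Fix a witness for each shape and each congruence on its faces which makes it active. There are finitely many, so their parameter sets have size at most some $r\ge1$. Choose finite initial segments $\emptyset=B_0\subset B_1\subset\cdots$ of $\bJ$ such that $B_{m+1}$ realizes every type over $B_m$ of at most $r$ new vertices. By $1$-DAP over the orders, every cut of $B_m$ contains a vertex of $B_{m+1}$.

Let $p$ be a type for a cell over $B_m$, and let $\beta$ be a boundary over $B_{m+1}$ extending that of $p$. A \emph{filler} for $(p,\beta)$ is a type over $B_{m+1}$ which extends $p$ and has boundary $\beta$. Fillers exist by Lemma \ref{lem.fill}. Choose a finite alphabet $\Sigma_m\sse\om$ and, for each $(p,\beta)$, a surjection from $\Sigma_m$ onto its fillers. For positions, let the letter $0$ give the lowest subcut and $1$ the highest; these are distinct. For each shape, number the possible patterns injectively, giving $0$ to the empty pattern and $1$ to the pattern consisting of the cell itself. We take $\Sigma_m$ large enough to contain all these numbers.

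\begin{defn}
The \emph{coding forest} $\bW$ has one tree for each possible name $\nu$. Its nodes of length $m$ are the pairs $(\nu,w)$ with $w\in\Sigma_0\times\dots\times\Sigma_{m-1}$, ordered by extension of $w$.
\end{defn}

Suppose that nodes of length $m$ are attached to all faces of a cell. We \emph{decode} them into types $\varphi_\ell(t)$ over $B_\ell$, for $\ell\le m$ and each face $t$, by recursion on $\ell$ and on faces. The type $\varphi_0(t)$ is given by the shape of $t$. The type $\varphi_{\ell+1}(t)$ is the filler selected by letter number $\ell$ of the node of $t$, for $\varphi_\ell(t)$ and the boundary decoded from the proper faces of $t$. This is well defined as long as the decoded cuts increase weakly along the orders.

A \emph{strong subforest} $E$ of height $h\le\om$ has \emph{levels} $m_0<m_1<\cdots$ and consists of sets $E(i)$ of nodes of length $m_i$, for $i<h$. The set $E(0)$ has exactly one node in each tree. The set $E(i+1)$ consists of exactly one extension of each immediate successor of each node of $E(i)$.

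\subsection{Runs}

Let $\delta$ be a diary on $X$ with $h\le\om$ steps, and let $E$ be a strong subforest of $\bW$ of height $h$. The \emph{run of $\delta$ along $E$} performs step $i$ at level $m_i$. It attaches a node $w_i(s)\in E(i)$ to each cell which is live before step $i$, and a vertex $e(y)\in\bJ$ to each coded vertex $y$. The restrictions of $w_i(s)$ are also said to be attached to $s$. We maintain:
\begin{enumerate}
\item[(R1)] $w_i(s)=w_i(t)$ if and only if $s\sim_it$.
\item[(R2)] If $x\lhd_jz$ and $(x,j)\not\sim_i(z,j)$, then the cut $\varphi_{m_i}(x,j)$ is strictly below $\varphi_{m_i}(z,j)$.
\item[(R3)] $\varphi_{m_i}(s)$ extends the type of $s$ over the coded vertices, transported by $e$.
\end{enumerate}
By (R1), equivalent cells decode to the same type. By (R1) and (R2), decoding remains well defined when the nodes are extended class by class in any way.

Let $w_0(s)$ be the node of $E(0)$ in the tree of the name of $s$. At step $i$, each cell $s$ which remains live receives a letter. Then $w_{i+1}(s)$ is the unique node of $E(i+1)$ extending $w_i(s)$ followed by this letter. Write $m=m_i$.

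\medskip\noindent\textbf{Case 1.} Step $i$ is a split. The letter of each cell is the number of its pattern. This preserves (R1) and (R3), and it preserves (R2) by (S2).

\medskip\noindent\textbf{Case 2.} Step $i$ codes $y$. Let $e(y)$ be the first vertex of $B_{m+1}\setminus B_m$ realizing $\varphi_m(\{y\})$. For each live cell $s$ not involving $y$, define a type $\psi(s)$ over $B_m\cup\{e(y)\}$ as follows.
\begin{itemize}
\item If $s$ is a position, then by (C3) and (R2) the vertex $e(y)$ lies outside its cut, on the side prescribed by $X$. Let $\psi(s)$ be the unique extension of $\varphi_m(s)$.
\item If $s$ is a set cell and $|s|<n$, let $\psi(s)$ be $\varphi_m(\{y\}\cup s)$ with $e(y)$ substituted for $y$.
\item If $|s|=n$, take the boundary given by $\psi$ on the proper faces. Let $\psi(s)$ be the first type with this boundary, in a fixed listing, which extends both $\varphi_m(s)$ and the transported type of $s$ over the vertices up to and including $y$. It exists by (R3) and Lemma \ref{lem.fill}.
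\end{itemize}
Give all positions the letter $0$. By induction on size, give each set cell $s$ the least letter whose filler extends $\psi(s)$. Such a letter exists by Lemma \ref{lem.fill}. By (C1) and (C2), equivalent cells receive the same letter. Each $\psi(s)$ extends the transported type of $s$ over the vertices up to and including $y$. So (R1)--(R3) are preserved.

\medskip
We call $e$, or its image, the \emph{output} of the run.

\begin{lem}\label{lem.run}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The output is an embedding of $X$ into $\bJ$ preserving the enumeration. If no vertex involved in a cell $s$ is coded at a level below $m$, then $e[s]$ realizes $\varphi_m(s)$.
\item Let $Y\sse X$ be finite with no flexible subset of size $n+1$. There is a strong subforest $E'\sse E$ such that the run of $\delta\re Y$ along $E'$ has output $e\re Y$ and attaches the same nodes to the cells of $Y$.
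\end{enumerate}
\end{lem}

\begin{proof}
(a) The first assertion follows from (R3) and the choice of $e(y)$. For the second, induct on $|s|$; positions follow from singletons. When the first vertex $y$ of $s$ is coded, $e(y)$ realizes the current type of $\{y\}$. If $|s|>1$, the current type of $s$ becomes $\psi(s\setminus\{y\})$. All later types of $s\setminus\{y\}$ extend this one, and the induction hypothesis applies.

(b) Let the levels of $E'$ be those of the steps kept in $\delta\re Y$. By (R1), nodes attached to cells of $Y$ do not branch apart at any other level. So these nodes can be completed to a strong subforest $E'\sse E$ with the chosen levels. We check that the two runs choose the same letters for cells of $Y$ at the kept steps.

At a split, the patterns are the same. At the coding of $y\in Y$, the vertex $e(y)$ is determined by the nodes of the cells of $Y$, and so is $\psi(s)$ unless $s$ is a set cell of size $n$. In that case, regard $\psi(s)$ as a type for $\{y\}\cup s$ over $B_m$. Its restrictions to the proper subsets are determined by the nodes. As $\{y\}\cup s$ is not flexible, $\psi(s)$ is the same in both runs. Hence so are the letters.
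\end{proof}

\section{Exact degrees via Milliken's theorem}\label{sec.exact}

We use the product form of Milliken's theorem.

\begin{thm}[Milliken, \cite{Milliken}]\label{thm.Milliken}
Consider a forest of finitely many rooted, finitely branching trees without terminal nodes, and a strong subforest $V$ of infinite height. For $1\le h<\om$ and any finite coloring of the strong subforests of height $h$ contained in $V$, there is a strong subforest $S\sse V$ of infinite height whose strong subforests of height $h$ all have the same color.
\end{thm}

Fix $\bA\in\cK$ with no flexible subset of size $n+1$. From now on we identify isomorphic diaries.

\subsection{Upper bounds}

\begin{prop}\label{prop.upper}
$T(\bA,\bK)\le D(\bA)$.
\end{prop}

\begin{proof}
Take $\bJ=\bK$, and let $\chi$ be a finite coloring of the copies of $\bA$. For each diary $\delta$ of $\bA$, color a strong subforest $E$ of the appropriate height by the $\chi$-color of the output of $\delta$ along $E$. Finitely many applications of Theorem \ref{thm.Milliken} give a strong subforest $S$ of infinite height on which each of these colorings is constant.

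Run $\Delta$ along $S$. The output is an embedding $e:\bK\to\bK$. If $Y\sse\bK$ is a copy of $\bA$, then by Lemma \ref{lem.run}(b), $e[Y]$ is the output of $\Delta\re Y$ along a strong subforest of $S$. So $\chi(e[Y])$ depends only on $\Delta\re Y$.
\end{proof}

\subsection{Persistence}

Let $\bJ$ be any subcopy of $\bK$. We show that every diary of $\bA$ is the restriction of $\Delta$ to a subset of $\bJ$. Let $\cD$ be the finite set of diaries of nonempty substructures of $\bA$.

Let $\theta(m)$ be the moment of $\Delta$ just after the last vertex of $B_{m+1}$ is coded. The vertices of $\bJ\setminus B_{m+1}$ are still uncoded at that moment. By (C1), cells which are equivalent at $\theta(m)$ have the same type over $B_{m+1}$.

\begin{lem}\label{lem.prep}
There is a strong subforest $S$ of infinite height such that the following hold for all runs of members of $\cD$ along strong subforests of $S$.
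\begin{enumerate}[label=\textup{(\alph*)}]
\item The restriction of $\Delta$ to the output depends only on the diary $\delta$ being run. Call it $\Phi(\delta)$. The map $\Phi$ commutes with restrictions.
\item Let $m$ be a level of $S$, and let $s$ be a cell involving no vertex coded at a level $\le m$. Then the $\Delta$-class of $e[s]$ at the moment $\theta(m)$ depends only on the nodes of length $m+1$ attached to the faces of $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Theorem \ref{thm.Milliken} and Lemma \ref{lem.run}(b), and it survives shrinking $S$.

For (b), first let $s$ be a set cell. By Lemma \ref{lem.run}(b), it is enough to consider runs of the diary which names $s$. We treat the levels of $S$ in increasing order. At level $m$ there are finitely many possibilities for the nodes of length $m+1$ attached to the faces of $s$. These nodes determine the diary. They also determine how many of its steps have been performed, since these are all splits.

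Consider the forest of cones above the immediate successors of the nodes of $S$ at level $m$. For each possibility, the remaining steps can be run along any strong subforest of this forest of the right height. Color that subforest by the class of the output at $\theta(m)$. This is a finite coloring. Apply Theorem \ref{thm.Milliken} to each such coloring, shrinking $S$ above level $m$ only, and pass to the next level. Every level eventually stabilizes, and the limit satisfies (b) for set cells.

Now let $s=(x,j)$. By the case of $\{x\}$, the class of $e[s]$ depends only on the nodes attached to the faces of $\{x\}$. Take two runs of one-vertex diaries which attach the same node of length $m+1$ to this position. Keeping all nodes of length $m+1$ fixed, we can alter the runs so that they code above the next level of $S$, and so that the two positions have the letters $0$ and $1$ at that level, in either order. The two outputs can thus be put in either order under $\lhd_j$ without changing their classes. The classes are intervals, so they coincide.
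\end{proof}

Fix this $S$, with levels $m_0<m_1<\cdots$. For $\delta\in\cD$ we define its \emph{standard run}. It starts from $S(0)$ and performs step $i$ at level $m_{2i}$. After step $i$, distinct $\sim_{i+1}$-classes have distinct nodes. So we may choose a letter for each class at level $m=m_{2i+1}$ as we please, and then complete the resulting nodes to a strong subforest of $S$. We choose all these letters to be $0$, with the following exception.

Suppose that step $i$ is a split $(C_0,C_1)$ of set cells. Let $q_0,q_1$ be the fixed witness for a cell $s\in C_0\cup C_1$, with parameter set $P$. For each $j$, every class of positions of $s$ is an interval both in $B_m\cup s$ and in $P\cup s$. Amalgamate these two orders over $s$ so that the classes remain intervals. By $2$-DAP over the orders and the choice of $B_{m+1}$, we may identify $P$ with a subset of $B_{m+1}\setminus B_m$ which is ordered in this way relative to $B_m$. Give each class of positions of $s$ a letter whose cut extends the one just chosen over $B_m\cup P$.

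Next, by induction on size and Lemma \ref{lem.fill}, give the class of each nonempty proper subset of $s$ a letter whose filler extends the common restriction of $q_0$ and $q_1$. This is consistent, because the witness gives equal types to equivalent faces. Finally, give $C_0$ a letter whose filler extends $q_0$, and $C_1$ a letter whose filler extends $q_1$. We make these choices by a fixed rule, depending only on the nodes of the cells in $C_0$ and $C_1$ and of their faces.

In a standard run, therefore, the two parts of any split $i$ have different types over $B_{m_{2i+1}+1}$. For splits of positions this holds by (R2).

\begin{lem}\label{lem.same}
Let $\delta\in\cD$, and suppose that $\Phi$ is injective on diaries with fewer vertices. Then $\Phi(\delta)$ is obtained from $\delta$ by exchanging the two parts of some splits.
\end{lem}

\begin{proof}
Let $\delta$ be a diary on $Y$, and identify $Y$ with the output of its standard run. Let $\tau_0$ be the start of $\Delta$, and put $\tau_{i+1}=\theta(m_{2i+1})$. A vertex coded at step $i$ of $\delta$ is coded by $\Delta$ between $\tau_i$ and $\tau_{i+1}$. By (R1) and Lemma \ref{lem.prep}(b),
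\begin{equation}\label{eq.coarse}
s\sim_{i+1}t\ \text{ implies that $s$ and $t$ are $\Delta$-equivalent at $\tau_{i+1}$.}
\end{equation}
We show by induction that $\Delta$ induces $\sim_i$ on the live cells of $Y$ at $\tau_i$, and that $\Delta\re Y$ has exactly one step between $\tau_i$ and $\tau_{i+1}$, which is step $i$ up to the order of its parts.

For $i=0$, the $\Delta$-name of a set cell is the image under $\Phi$ of its $\delta$-name. Two distinct set cells of the same size are proper subsets of $Y$. So the injectivity hypothesis shows that $\Delta$ initially induces $\sim_0$.

Suppose that step $i$ is a split $(C_0,C_1)$. Its parts have different types over $B_{m_{2i+1}+1}$, so they are inequivalent at $\tau_{i+1}$. Hence $\Delta\re Y$ has a split between $\tau_i$ and $\tau_{i+1}$. The first such split divides an active $\sim_i$-class. By \eqref{eq.coarse}, that class is also divided by $\sim_{i+1}$. By (S1) for $\delta$ it is $C_0\cup C_1$, and by \eqref{eq.coarse} the parts are $C_0$ and $C_1$. After this split $\Delta$ induces $\sim_{i+1}$, so \eqref{eq.coarse} excludes any further split before $\tau_{i+1}$.

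Suppose that step $i$ codes $y$, and that $\Delta\re Y$ has a split between $\tau_i$ and $\tau_{i+1}$. The first one separates two active cells $s\sim_it$. By \eqref{eq.coarse} one of them involves $y$, so the split precedes the coding of $y$. By (C3) for $\delta$ both involve $y$. As they are distinct, $s=\{y\}\cup s'$ and $t=\{y\}\cup t'$ for set cells $s'\sim_it'$ not involving $y$. By \eqref{eq.coarse}, $s'$ and $t'$ are still equivalent when $\Delta$ codes $y$. By (C2) for $\Delta$, so are $s$ and $t$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem.inj}
The map $\Phi$ is injective.
\end{lem}

\begin{proof}
We induct on the number of vertices. Suppose that $\delta\ne\delta'$ and $\Phi(\delta)=\Phi(\delta')$. By Lemma \ref{lem.same}, we may regard $\delta$ and $\delta'$ as diaries on the same $Y$ which differ only in the order of the parts of some splits. Since $\Phi$ commutes with restrictions, the induction hypothesis shows that they agree on every proper subset of $Y$.

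Let step $i$ be the first difference, say $(C_0,C_1)$ in $\delta$ and $(C_1,C_0)$ in $\delta'$. By (S2) it is a split of set cells, and these are proper subsets of $Y$. No coding step precedes it, for otherwise the difference would survive the removal of the first vertex of $Y$. Therefore the two standard runs attach the same nodes of length $m_{2i}$ to all cells other than $Y$ itself.

Take $s\in C_0$ and $t\in C_1$, and let $e,e'$ be the two outputs. At levels $m_{2i}$ and $m_{2i+1}$, the letters given to $s$ and $t$ are exchanged between the two runs, while their proper faces receive the same letters. By Lemma \ref{lem.prep}(b), at the moment $\theta(m_{2i+1})$ the cell $e[s]$ is $\Delta$-equivalent to $e'[t]$, and $e[t]$ to $e'[s]$. So a single split of $\Delta$ separates $e[s]$ from $e[t]$ and $e'[s]$ from $e'[t]$, and it does so in opposite orders. Thus $\Phi(\delta)\ne\Phi(\delta')$, a contradiction.
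\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exact}]
Proposition \ref{prop.upper} gives the upper bound. For the lower bound, color each copy $Y$ of $\bA$ in $\bK$ by $\Delta\re Y$, and let $\bJ$ be any subcopy. The map $\Phi$ sends the finite set of diaries of $\bA$ injectively into itself, hence onto itself. Its values are colors of outputs of runs, and these lie in $\bJ$. So all $D(\bA)$ colors occur in $\bJ$.
\end{proof}

\section{SDAP$^+$ and higher amalgamation}

In this section $\bK$ satisfies SDAP$^+$. We show that, in the presence of $4$-DAP, a single linear order accounts for every failure of $3$-DAP.

Let $\bT$ be a perfect diagonal coding tree for $\bK$, as in \cite[Section 4]{CDPI}, with its lexicographic order $\prec$. Let $\bJ\cong\bK$ be the structure represented by its coding nodes, which we identify with the vertices of $\bJ$. Let $\bJ_m$ consist of the first $m$ of them. A \emph{type node over $\bJ_m$} is a node immediately above the level of the last vertex of $\bJ_m$. We use three facts from \cite{CDPI}.
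\begin{enumerate}
\item[(T1)] Each vertex outside $\bJ_m$ lies above one type node over $\bJ_m$. This node is determined by the type of the vertex over $\bJ_m$, and it determines all relations between the vertex and $\bJ_m$ (Definition 4.5 and Remark 4.9).
\item[(T2)] The vertices of a given unary type lie above one root of $\bT$ and are dense above it (Convention 4.12).
\item[(T3)] Let $A$ be a finite subtree of $\bT$ whose first $k+1$ critical nodes are splitting nodes. Then every $+$-similar copy in $\bT$ of the first $k$ levels of $A$ extends to a copy of $A$, which represents an isomorphic structure (the Extension Property, Definition 4.15).
\end{enumerate}
In (T3), a $+$-similar copy is one which preserves $\prec$, meets, relative lengths and splitting nodes.

Call a pair $(p,q)$ of type nodes over the same $\bJ_m$ \emph{oriented} if $p\prec q$ or they lie above different roots. Call a $2$-type $\rho(x,z)$ over $\emptyset$ \emph{admissible} if it is realized above every oriented pair lying above the roots of the unary types of $x$ and $z$.

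\begin{lem}\label{lem.adm}
\begin{enumerate}[label=\textup{(\alph*)}]
\item A $2$-type which is realized above some oriented pair is admissible.
\item Every member of $\cK$ has a linear ordering in which all increasing pairs have admissible types.
\item Admissible types for $(x,y)$, $(x,z)$ and $(y,z)$ which agree on unary types are realized by a single triple.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\rho$ be realized by $(x,z)$ above the oriented pair $(p_0,q_0)$. Choose splitting nodes $u_1\subsetneq u_2$ above $p_0$. By (T1), (T2), homogeneity and disjoint amalgamation, we may move $(x,z)$ so that $x$ lies above $u_2$ and $z$ is longer than $x$. Let $A$ be the subtree generated by $x$, $z$ and two coding nodes, longer than $u_2$, which branch off $x$ at $u_1$ and $u_2$. Its critical nodes begin with $p_0\wedge q_0$, if the roots agree, followed by $u_1$ and $u_2$.

Let $(p,q)$ be another oriented pair above the same roots. Choose a splitting node above $p$ and an extension of $q$ of the same length. They generate a $+$-similar copy of $A$ up to the level of $u_1$. By (T3) it extends to a copy of $A$. The images of $x$ and $z$ realize $\rho$ above $(p,q)$.

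(b) We first claim that any two vertices $x,z$ are distinguished by a non-unary relation whose other arguments avoid both. Suppose not. Then the same failure holds for $x$ and each member of $Z=\{z':(x,z')\cong(x,z)\}$. Since $\bT$ is perfect, (T1) and (T2) give $z_1,z_2\in Z$ with different types over some $\bJ_m$ containing $x$ and avoiding $z_1,z_2$. Take a third $z_3\in Z\setminus\bJ_m$. For a non-unary atomic formula $R$ and a tuple $\bar b$ from $\bJ_m\setminus\{x\}$,
\[
R(z_1,x,\bar b)\Leftrightarrow R(z_1,z_3,\bar b)\Leftrightarrow R(x,z_3,\bar b)\Leftrightarrow R(z_2,z_3,\bar b)\Leftrightarrow R(z_2,x,\bar b).
\]
So $z_1$ and $z_2$ have the same type over $\bJ_m$, a contradiction.

By the claim and disjoint amalgamation, any $X\in\cK$ has a copy outside some $\bJ_m$ whose vertices lie above distinct type nodes over $\bJ_m$. Order them by $\prec$ and apply (a).

(c) As $\bT$ is perfect, there are type nodes $p,q,u$ above the required roots such that $(p,q)$, $(p,u)$ and $(q,u)$ are oriented. Choose $x$ of the required unary type above $p$. By admissibility and homogeneity, there are later vertices $y'$ above $q$ and $z'$ above $u$ such that $(x,y')$ and $(x,z')$ have the required types. Their type nodes over the initial segment ending with $x$ form an oriented pair. Realize the type for $(y,z)$ above this pair. By (T1), the triple $(x,y,z)$ is as required.
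\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.finite}]
The case $n=1$ is Theorem \ref{thm.CDP}, so let $n\ge2$. Let $\cK^\lhd$ be the class of members of $\cK$ equipped with a linear order $\lhd$ in which all increasing pairs have admissible types. We claim that $\cK^\lhd$ has $k$-DAP over $\lhd$ for $1\le k\le n+2$.

For $k\ge4$, every pair in $U$ lies in one of the given structures, so any solution in $\cK$ will do. For $k=3,2,1$ in turn, induct on $|U|$. If $U=\{x_1,\dots,x_k\}$, use Lemma \ref{lem.adm}(c) when $k=3$, and Lemma \ref{lem.adm}(a) with (T2) when $k=2$; the case $k=1$ is trivial. Otherwise pick another point $c\in U$ and solve the problem on $U\setminus\{c\}$. This solution and the given structures form a $(k+1)$-problem, which has a solution. The claim follows.

In particular, $\cK^\lhd$ is a \Fraisse\ class. Let $\bK^\lhd$ be its limit. The reduct of $\bK^\lhd$ which forgets $\lhd$ embeds into $\bK$. Conversely, by Lemma \ref{lem.adm}(b) and compactness, $\bK$ has an ordering with all finite substructures in $\cK^\lhd$, so $\bK$ embeds into that reduct. If $|\bA|\le n$, then Theorem \ref{thm.exact} now gives
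\[
T(\bA,\bK)\le\sum D(\bA,\lhd)<\infty,
\]
where the sum is over the expansions of $\bA$ in $\cK^\lhd$. For a singleton the sum is $1$.
\end{proof}

\begin{rem}
We have used the Extension Property exactly as stated in \cite{CDPI}. In that form it fails for the ordered Rado graph, contrary to the ordered half of \cite[Lemma 4.17]{CDPI}. Two types over one vertex which differ only in adjacency realize pairs in both orders. They have extensions lying in different intervals, which do not, so Lemma \ref{lem.adm}(a) fails. Nothing is lost, since Theorem \ref{thm.exact} applies directly to ordered expansions.
\end{rem}

\section{Sharpness}

The argument below lifts Sauer's persistence argument for antichains of ages \cite{Sauer03} from vertices to $n$-element sets. It uses the theorem of Ne\v{s}et\v{r}il and R\"{o}dl \cite{NR}: the linearly ordered finite set systems omitting a given family of irreducible ones form a Ramsey class.

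\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Let $R$ and $E$ be symmetric $(n+1)$-ary relations on tuples of distinct vertices. For $\ell\ge n+2$, let $P_\ell$ have $\ell$ vertices arranged in a cycle. Its $E$-edges are the sets of $n+1$ consecutive vertices, and all $(n+1)$-sets are $R$-edges. The $E$-hypergraph of $P_\ell$ is connected and regular of degree $n+1$. Hence $P_j$ does not embed into $P_\ell$ for $j\ne\ell$.

Let $F_\ell$ consist of two disjoint copies of $P_\ell$, with all $(n+1)$-sets as $R$-edges and no further $E$-edges. Let $\cK$ be the class of finite structures omitting every $F_\ell$, and let $\bK$ be its limit. The $F_\ell$ are $(n+1)$-irreducible. By Example \ref{ex.classes}, every $k$-problem with $k\le n+1$ is solved by taking the union. So $\cK$ has free amalgamation. For $n\ge2$ it has SFAP, and so $\bK$ has SDAP$^+$ by the unordered case of \cite[Theorem 4.19]{CDPI}.

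Let $\bA$ be the structure with $n$ vertices and no edges. Say that a copy $P\sse\bK$ of some $P_\ell$ \emph{marks} a disjoint $n$-set $s$ if every $(n+1)$-subset of $P\cup s$ is an $R$-edge and the only $E$-edges in $P\cup s$ are those of $P$. Fix a finite set $I$ of at least two lengths. Among the copies of the $P_\ell$, $\ell\in I$, which mark $s$, choose one whose last vertex is as early as possible, and color $s$ by its length. If there is none, color $s$ by $\min I$. We show that every $\ell\in I$ occurs in every subcopy $\bJ$.

Fix a copy $P\sse\bJ$ of $P_\ell$ and a finite initial segment $M$ of $\bK$ containing it. Let $Q$ be the disjoint union of the $P_j$ for $j\in I\setminus\{\ell\}$. Then $Q\in\cK$ and $Q$ omits $P_\ell$. By the Ne\v{s}et\v{r}il--R\"{o}dl theorem, there is a $C\in\cK$ omitting $P_\ell$ such that every coloring of its $n$-subsets by families of subsets of $M$ is constant on some copy of $Q$.

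Form the disjoint union of $P$ and $C$, and make every $(n+1)$-set meeting $P$ an $R$-edge. This structure is in $\cK$. Indeed, each half of a copy of $F_j$ would lie inside $P$ or inside $C$, and they cannot both lie in $C$. A half inside $P$ is all of $P$, so that $j=\ell$ and the other half is a copy of $P_\ell$ in $C$, which is impossible. So we may place $C$ in $\bJ\setminus M$, over $P$. Then $P$ marks every $n$-subset of $C$.

Choose a copy $Q'\sse C$ of $Q$ whose $n$-subsets are all marked by the same subsets of $M$. None of these subsets is a copy of $P_j$ with $j\in I\setminus\{\ell\}$, since it would form $F_j$ together with the copy of $P_j$ in $Q'$. So every $n$-subset of $Q'$ has color $\ell$. Thus $T(\bA,\bK)\ge|I|$, and $|I|$ was arbitrary.
\end{proof}

\section{Conclusion}

Theorem \ref{thm.finite} extends the indivisibility theorem for SDAP$^+$ to substructures of every size, at the cost of one level of amalgamation for each additional vertex. Theorem \ref{thm.exact} gives the exact degrees when amalgamation holds over linear orders. Theorem \ref{thm.sharp} shows that the cost cannot be lowered. Applied with $n+1$ in place of $n$, it also shows that the hypothesis on flexible subsets cannot be dropped from Theorem \ref{thm.exact}.

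These conditions are optimal as general hypotheses, but they are not necessary for an individual class. The Henson graphs, for example, fail $3$-DAP and have finite big Ramsey degrees; see \cite{Exact}. We do not decide which classes with $k$-DAP for $k\le n+1$ have finite degrees for substructures with $n$ vertices.

\begin{thebibliography}{99}

\bibitem{Aranda}
A.~Aranda, S.~Braunfeld, D.~Chodounsk\'{y}, J.~Hubi\v{c}ka, M.~Kone\v{c}n\'{y}, J.~Ne\v{s}et\v{r}il and A.~Zucker, \emph{Type-respecting amalgamation and big Ramsey degrees}, arXiv:2303.12679.

\bibitem{Exact}
M.~Balko, D.~Chodounsk\'{y}, N.~Dobrinen, J.~Hubi\v{c}ka, M.~Kone\v{c}n\'{y}, L.~Vena and A.~Zucker, \emph{Exact big Ramsey degrees for finitely constrained binary free amalgamation classes}, J. Eur. Math. Soc. \textbf{28} (2026), 2101--2150.

\bibitem{BCHKV}
M.~Balko, D.~Chodounsk\'{y}, J.~Hubi\v{c}ka, M.~Kone\v{c}n\'{y} and L.~Vena, \emph{Big Ramsey degrees of 3-uniform hypergraphs are finite}, Combinatorica \textbf{42} (2022), 659--672.

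\bibitem{BCRHKK}
S.~Braunfeld, D.~Chodounsk\'{y}, N.~de Rancourt, J.~Hubi\v{c}ka, J.~Kawach and M.~Kone\v{c}n\'{y}, \emph{Big Ramsey degrees and infinite languages}, Advances in Combinatorics 2024:4.

\bibitem{CDPI}
R.~Coulson, N.~Dobrinen and R.~Patel, \emph{\Fraisse\ structures with SDAP$^+$, Part I: Indivisibility}, arXiv:2207.06393.

\bibitem{CDPII}
R.~Coulson, N.~Dobrinen and R.~Patel, \emph{\Fraisse\ structures with SDAP$^+$, Part II: Simply characterized big Ramsey structures}, arXiv:2207.06505.

\bibitem{Devlin}
D.~Devlin, \emph{Some partition theorems and ultrafilters on $\om$}, Ph.D. thesis, Dartmouth College, 1979.

\bibitem{Hu}
Y.~Hu, \emph{Big Ramsey degrees and structures in relational languages}, arXiv:2610.25715.

\bibitem{Kruckman}
A.~Kruckman, \emph{Disjoint $n$-amalgamation and pseudofinite countably categorical theories}, Notre Dame J. Form. Log. \textbf{60} (2019), 139--160.

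\bibitem{LSV}
C.~Laflamme, N.~Sauer and V.~Vuksanovic, \emph{Canonical partitions of universal structures}, Combinatorica \textbf{26} (2006), 183--205.

\bibitem{Milliken}
K.~R. Milliken, \emph{A Ramsey theorem for trees}, J. Combin. Theory Ser. A \textbf{26} (1979), 215--237.

\bibitem{NR}
J.~Ne\v{s}et\v{r}il and V.~R\"{o}dl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A \textbf{22} (1977), 289--312.

\bibitem{Ramsey}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. \textbf{30} (1930), 264--286.

\bibitem{Sauer03}
N.~Sauer, \emph{Canonical vertex partitions}, Combin. Probab. Comput. \textbf{12} (2003), 671--704.

\bibitem{Sauer20}
N.~Sauer, \emph{Colouring homogeneous structures}, arXiv:2008.02375.

\end{thebibliography}

\end{document}
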